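# Two thresholds: a short proof of the hydrodynamic limit of the parking process on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermolen, Jonckheere and Moyal proved a functional law of large numbers for the degrees of the unexplored vertices in the greedy independent set process on the configuration model. We give a short, self-contained proof. Once the half-edges carry independent uniform labels, the state at a given time is an empirical measure of independent variables, cut at two thresholds. Both thresholds are found by counting edges. The only probabilistic estimate needed is the binomial tail bound. The proof also gives the limit in closed form, and gives convergence under a first-moment condition with exponentially small error probability.

## 1. Introduction

### The process

Take $n$ vertices and give vertex $v$ a set of $d_v$ half-edges. Put $N=\sum_v d_v$. Initially all half-edges are *free* and all vertices are *unexplored*.

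To *pair* a free half-edge (the *initiator*), join it to a uniformly chosen other free half-edge (the *partner*). Both cease to be free. If there is no other free half-edge, the initiator is discarded. This can happen only once, to the last half-edge, and only if $N$ is odd.

The vertices have independent exponential clocks $T_v$ of rate 1. (Any other rate only rescales time.) If $v$ is still unexplored at time $T_v$, two things happen at once.

* **(a)** The vertex $v$ becomes *active*. Its free half-edges are paired one at a time, and the unexplored vertices they reach become *blocked*.
* **(b)** The free half-edges of the blocked vertices are paired one at a time.

Let $\mu^n_t(k)$ be $1/n$ times the number of unexplored vertices with $k$ free half-edges at time $t$. For even $N$ this is the random greedy independent set process on the configuration model, and $\mu^n_t$ records the degrees in the subgraph induced by the unexplored vertices.

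Write $\langle\rho,\phi\rangle=\sum_{k\ge0}\rho(k)\phi(k)$, $\chi(k)=k$ and $\Delta\phi(k)=\phi(k)-\phi(k-1)$. The limit equation, for a continuous path $(\rho_t)_{t\ge0}$ of finite measures on $\mathbb N=\{0,1,\dots\}$, requires $\rho_0=\zeta$ and, for all $t\ge0$ and all bounded $\phi$,

$$
\frac{d}{dt}\langle\rho_t,\phi\rangle=-\langle\rho_t,(1+\chi)\phi\rangle-a_t\langle\rho_t,\chi\Delta\phi\rangle,
\qquad a_t=\frac{\langle\rho_t,\chi^2\rangle}{\langle\rho_t,\chi\rangle}-1. \tag{1}
$$

If $\langle\rho_t,\chi\rangle=0$, the last term is omitted. The moments in (1) must be finite for the equation to make sense, but we assume no bound on them.

**Theorem A** (Bermolen, Jonckheere and Moyal [1], Theorem 4.1 of the arXiv version). *Let the degrees be possibly random. Suppose that $\langle\mu^n_0,\phi\rangle\to\langle\zeta,\phi\rangle$ in probability for all bounded $\phi$ and for $\phi=\chi^6$, where $\zeta$ is deterministic, $\langle\zeta,\chi\rangle>0$ and $\langle\zeta,\chi^6\rangle<\infty$. Then (1) has a unique solution $\mu$, and for every $T$ and every bounded $\phi$,*

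$$\sup_{t\le T}|\langle\mu^n_t,\phi\rangle-\langle\mu_t,\phi\rangle|\to0\quad\text{in probability.}$$

### Previous work

Wormald [8] found the size of the greedy independent set in random regular graphs by the differential equation method.

The proof of Theorem A in [1] computes the generator of $\mu^n$ and approximates it through estimates on loops, multiple edges and triangles. It then proves tightness, proves uniqueness in a weighted $\ell^2$ norm, and identifies the subsequential limits.

The simplest analysis of this model that I know is by Brightwell, Janson and Luczak [3], who omit step (b). Under a first-moment condition they find the number of unexplored vertices of each *original* degree, and an explicit formula for the final density of active vertices, the *jamming constant*. They use drift computations, martingale estimates, tightness and an infinite system of differential equations, which they solve by a time change. They do not track the remaining degrees, which are the subject of Theorem A.

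Krivelevich, Mészáros, Michaeli and Shikhelman [7] give a general method for computing jamming constants. It uses local convergence, a non-explosion condition and decay of correlations.

### What is new

Let $\zeta$ be a probability measure on $\mathbb N$ with mean $m\in(0,\infty)$ and generating function $g$. Since $0<g'\le m$ on $(0,1]$, there is a unique $x_t\in[e^{-t},1]$ with

$$m\int_{x_t}^1\frac{du}{g'(u)}=1-e^{-t}.\qquad\text{Put}\quad y_t=-x_t'=\frac{e^{-t}g'(x_t)}{m}. \tag{2}$$

Then $0<y_t\le e^{-t}\le x_t$. For $s\ge0$ and $0\le w\le u\le1$ define

$$\nu_{s,u,w}(k)=e^{-s}\sum_{d\ge k}\zeta(d)\binom dk w^k(u-w)^{d-k},\qquad\text{and set}\quad \mu_t=\nu_{t,x_t,y_t}. \tag{3}$$

The measure $\nu_{s,u,w}$ has generating function $e^{-s}g(u-w+wz)$, mass $e^{-s}g(u)$ and first moment $e^{-s}wg'(u)$. Let $\|\rho\|=\sum_k(1+k)|\rho(k)|$.

**Theorem 1.** *Let the degrees be deterministic, with $\mu^n_0(k)\to\zeta(k)$ for all $k$ and $N/n\to m$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,*

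$$\mathbb P\Big(\sup_{t\ge0}\|\mu^n_t-\mu_t\|>\varepsilon\Big)\le e^{-cn}.$$

**Theorem 2.** *If $\langle\zeta,\chi^2\rangle<\infty$, then the path $\mu$ in (3) is the unique solution of (1).*

**These imply Theorem A.** Under its hypotheses, $\zeta$ is a probability measure and $\mu_0^n(k)\to\zeta(k)$ in probability. Also $N/n\to m$ in probability, because $0\le\chi-\min(\chi,D)\le\chi^6/D^5$. Every subsequence has a further subsequence along which all these limits hold almost surely. Along it, condition on the degrees and apply Theorem 1 and bounded convergence. Theorem 2 identifies the limit. ∎

The main contribution is the proof. It uses no generator, martingale, tightness argument or local limit, and no estimate on loops, multiple edges or cycles. The convergence proof does not involve equation (1). The exponential bound also answers a question from [3] about simple graphs (Section 4).

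Two ideas are borrowed. Leaving out step (b) is from [3], and (2) is their time change in another variable. Choosing partners by independent labels is the device that Janson and Luczak [6] used for the giant component. Lemmas 4 and 5 below are variants of their lemmas, and we prove both. The new steps are the exact representation (5) and the counting inequality (6).

## 2. Proof of Theorem 1

An event holds *with very high probability* (wvhp) if, for some $c>0$, it fails with probability at most $e^{-cn}$ for large $n$. Write $Z\approx Z'$ if for each $\varepsilon>0$ we have $|Z-Z'|\le\varepsilon$ wvhp. "Uniformly" means that the supremum of the difference is $\approx0$. We use three elementary facts.

* **Binomial tails** [5]. If $B$ is binomial with $O(n)$ trials, then $B/n\approx\mathbb EB/n$.
* **Monotonicity.** Let $F_n$ be random functions on $[0,1]^r$, nondecreasing in each variable, and let $F$ be continuous. If $F_n\approx F$ at each point, then $F_n\approx F$ uniformly: squeeze each point between two points of a fine finite grid. Together with the first fact, this is the usual proof of the Glivenko–Cantelli theorem.
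* **Truncation.** The hypotheses give $\sum_{k>D}(1+k)\mu_0^n(k)\to\sum_{k>D}(1+k)\zeta(k)$, which is small for large $D$. Every measure below arises from $\mu^n_0$ or $\zeta$ by deleting mass or moving it downwards, so its corresponding tail is no larger. For these measures it therefore suffices to prove closeness coordinate by coordinate.

### 2.1 Postponing step (b)

Fix $t\ge0$ and consider the following procedure.

* **Stage 1.** Run the process up to time $t$, omitting every step (b).
* **Stage 2.** Pair the free half-edges of the blocked vertices, one at a time.

**Lemma 3.** *Given the clocks, each outcome (pairs and vertex states) in which nothing has been discarded has the same probability for this procedure as for the original process stopped at time $t$.*

*Proof.* Given a set $\pi$ of $j$ disjoint pairs, run the greedy rule up to time $t$ on the multigraph with edge set $\pi$. Call $\pi$ *closed* if it covers all half-edges of the active and blocked vertices, and each of its pairs touches such a vertex. Without a discard, either procedure ends with a closed $\pi$ and with these vertex states. Conversely, either procedure ends with a given closed $\pi$ exactly when each of its pairings agrees with $\pi$. This has probability $\prod_{i=1}^j(N-2i+1)^{-1}$. ∎

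### 2.2 Labels

Give the half-edges independent uniform labels in $(0,1)$, independent of the clocks. Run the two stages with this rule:

> The partner is always the free half-edge, other than the initiator, with the largest label.

Whenever there is a choice of initiator, use a fixed order that ignores the labels. After Stage 2, pair the remaining half-edges by the same rule. Let $\xi_j$ be the label of the $j$th partner, for $1\le j\le N/2$, and let $\xi_0=1$. The $\xi_j$ decrease, and

$$\text{after $j$ pairings, all partners have labels}\ge\xi_j\text{ and all free half-edges have labels}<\xi_j. \tag{4}$$

**Lemma 4.** *Given the clocks and the earlier pairs, this rule chooses each partner uniformly. Moreover, $m\xi_j^2\approx(N-2j)/n$ uniformly in $j$.*

*Proof.* Take $r$ independent uniform variables on $(0,\xi)$. The position of their maximum is uniform. Its value is independent of the position and equals $\xi W^{1/r}$, with $W$ uniform on $(0,1)$. Given the position and the value, the other variables are independent and uniform below that value.

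By induction, given the clocks, the first $j$ pairs and $\xi_1,\dots,\xi_j$, the free labels are independent and uniform on $(0,\xi_j)$. This proves the first claim. It also gives independent uniform variables $W_i$ with $\xi_i=\xi_{i-1}W_i^{1/(N-2i+1)}$. Hence

$$\xi_j^2=\prod_{i=1}^jW_i^{1/(\ell+1-i)},\qquad \ell=\frac{N-1}2.$$

If $\ell$ is an integer, the same fact about maxima shows that these products are distributed as the decreasing order statistics of $\ell$ uniform variables. By Glivenko–Cantelli they are uniformly $\approx1-j/\ell$. Otherwise, since the products increase with $\ell$, squeeze them between those for $\ell\pm\frac12$, and use $\xi_{N/2}\le\xi_{N/2-1}$ for the last index. Finally, $N/n\to m$. ∎

Let $V(s,u)$ be the set of vertices $v$ with $T_v>s$ whose labels are all below $u$. Let $\nu^n_{s,u,w}(k)$ be $1/n$ times the number of vertices in $V(s,u)$ with exactly $k$ labels below $w$. These objects do not involve the pairing.

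**Lemma 5.** *We have $\|\nu^n_{s,u,w}-\nu_{s,u,w}\|\approx0$ uniformly in $s\ge0$ and $0\le w\le u\le1$.*

*Proof.* By truncation it suffices to treat the vertices of one degree $d$. Count those in $V(s,u)$ with at least $k$ labels below $w$. This count is binomial with $n\mu^n_0(d)$ trials, and is nondecreasing in each of $e^{-s},u,w\in[0,1]$. Its success probability is continuous in these variables, and for $w\le u$ equals $e^{-s}\sum_{i=k}^d\binom di w^i(u-w)^{d-i}$. Apply the binomial tail bound and monotonicity. ∎

### 2.3 Two thresholds describe the state

Let $J_s$ be the number of pairs formed in Stage 1 up to time $s\le t$. Let $K$ be the total number of pairs at the end of Stage 2. Put

$$X_s=\xi_{J_s},\qquad Y=\xi_K.$$

During Stage 1, all half-edges of an unexplored vertex are free, whereas every blocked vertex owns a partner. By (4), the set of unexplored vertices at time $s$ is therefore exactly $V(s,X_s)$.

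No half-edge at a vertex of $V(t,X_t)$ is an initiator in either stage. By (4) again, such a half-edge is free after $j\le K$ pairings if and only if its label is below $\xi_j$. So the two-stage procedure ends with the measure

$$\tilde\mu^n_t=\nu^n_{t,X_t,Y}. \tag{5}$$

Lemma 5 is uniform, so it applies at these random thresholds. It remains to show that $X_t\approx x_t$ and $Y\approx y_t$.

### 2.4 The first threshold

Let $H(s,u)=n^{-1}\sum_{v\in V(s,u)}d_v$ and $f(u)=ug'(u)$. The function $f$ increases from $0$ to $m$. By Lemma 5 with $w=u$, we have $H(s,u)\approx e^{-s}f(u)$ uniformly. For $0\le r<s\le t$ we claim that

$$H(r,X_s)-H(s,X_s)-\frac1n\ \le\ \frac{J_s-J_r}{n}\ \le\ H(r,X_r)-H(s,X_r). \tag{6}$$

For the upper bound, a vertex $v$ activated during $(r,s]$ has $T_v\in(r,s]$ and all labels below $X_r$. It initiates at most $d_v$ pairs.

For the lower bound, suppose that $T_v\in(r,s]$ and all labels of $v$ are below $X_s$. Then no half-edge of $v$ is a partner by time $s$. So $v$ is activated, and all $d_v$ of its half-edges are initiators. The term $1/n$ allows for a discard. This proves (6).

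Since $X$ is nonincreasing, $\int_r^se^{-\sigma}f(X_\sigma)\,d\sigma$ lies in the interval

$$\big[(e^{-r}-e^{-s})f(X_s),\ (e^{-r}-e^{-s})f(X_r)\big],$$

whose length is at most $(s-r)(f(X_r)-f(X_s))$. By (6), $(J_s-J_r)/n$ lies within $\delta$ of the same interval, where $\delta\approx0$ does not depend on $r$ or $s$. Cut $[0,s]$ into $L$ equal pieces and add. The bounds on the lengths telescope, so

$$\Big|\frac{J_s}n-\int_0^se^{-\sigma}f(X_\sigma)\,d\sigma\Big|\le\frac{mt}L+L\delta .$$

Here $L$ is arbitrary, and $J_s/n\approx\frac m2(1-X_s^2)$ by Lemma 4. Thus

$$\frac m2(1-X_s^2)\approx\int_0^se^{-\sigma}f(X_\sigma)\,d\sigma\qquad\text{uniformly in }s\le t. \tag{7}$$

By (2), $x$ satisfies (7) with equality. Subtracting the two relations gives

$$\eta:=\sup_{s\le t}\Big|R_s-\frac m2(x_s^2-X_s^2)\Big|\approx0,\qquad\text{where } R_s=\int_0^se^{-\sigma}\big(f(X_\sigma)-f(x_\sigma)\big)\,d\sigma.$$

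Whenever $R_s>\eta$, we have $X_s<x_s$, so the integrand is nonpositive. As $R$ is continuous and $R_0=0$, it never exceeds $\eta$. Likewise $R\ge-\eta$. Hence $|x_s^2-X_s^2|\le4\eta/m$, and so

$$X_s\approx x_s\quad\text{uniformly in }s\le t. \tag{8}$$

### 2.5 The second threshold

Write $y=y_t$. Let $Q(w)$ be $1/n$ times the number of half-edges at vertices of $V(t,X_t)$ with label below $w$. By Lemma 5 and (8), uniformly in $w\le X_t$,

$$Q(w)\approx e^{-t}wg'(X_t)\approx myw.$$

The half-edges counted by $Q(\xi_j)$ are free after $j\le K$ pairings, so

$$Q(\xi_j)\le\frac{N-2j}n\qquad\text{for all } j\le K. \tag{9}$$

At $j=K$ there are no other free half-edges, so equality holds up to $1/n$. With Lemma 4 this gives $yY\approx Y^2$.

To exclude the root $0$, take $j=\lfloor(1-y^2/4)N/2\rfloor$. Then $\xi_j\approx y/2<x_t$, so $Q(\xi_j)\approx my^2/2$, whereas $(N-2j)/n\to my^2/4$. By (9), wvhp $K<j$ and $Y\ge\xi_j\ge y/3$. Therefore $Y\approx y$. The bound $K<j$ also shows that wvhp many half-edges are still free after Stage 2, so nothing has been discarded.

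### 2.6 Conclusion

By (5), Lemma 5 and the continuity of (3) in $u$ and $w$, we have $\|\tilde\mu^n_t-\mu_t\|\approx0$. By Lemma 3, $\|\mu^n_t-\mu_t\|\approx0$ for each fixed $t$.

In the original process $\mu^n_t([k,\infty))$ is nonincreasing in $t$. Its limit $\mu_t([k,\infty))$ is continuous in $t$, and both tend to $0$ as $t\to\infty$. Monotonicity, in the variable $e^{-t}\in[0,1]$, makes the convergence uniform in $t$ for each $k$. Truncation completes the proof. ∎

## 3. Proof of Theorem 2

**Existence.** For the path $\mu$, the generating function gives $a=yg''(x)/g'(x)$, which is continuous in $t$. By (2), $y'=-(1+a)y$ and $(x-y)'=ay$. Fix $d$ and put $\beta_k=e^{-t}\binom dk y^k(x-y)^{d-k}$ for $0\le k\le d$, with $\beta_{d+1}=0$. Then

$$\beta_k'=-(1+k)\beta_k-ak\beta_k+a(k+1)\beta_{k+1},$$

and hence

$$\frac d{dt}\langle\beta,\phi\rangle=-\langle\beta,(1+\chi)\phi\rangle-a\langle\beta,\chi\Delta\phi\rangle.$$

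The right side is at most $(1+d+2ad)\sup|\phi|$ in absolute value. We may therefore multiply by $\zeta(d)$ and sum over $d$, differentiating term by term. This gives (1), and clearly $\mu_0=\zeta$.

**Uniqueness.** We use the classical method of characteristics. (Generating functions are used for a related system in [4].) Let $\rho$ be any solution.

Taking $\phi=\mathbf 1_{[k,\infty)}$ in (1) and using $a_t\ge0$ shows that $\rho_t([k,\infty))\le\zeta([k,\infty))$. Hence $\sum_{k>D}k^2\rho_t(k)\le\sum_{k>D}k^2\zeta(k)$ for all $t$ and $D$. By uniform convergence, the first two moments of $\rho_t$ are continuous in $t$. For the same reason $G(t,z)=\sum_k\rho_t(k)z^k$ and $\partial_zG$ are jointly continuous for $t\ge0$ and $z\in[0,1]$.

Let $\theta\in(0,\infty]$ be the first time at which $\langle\rho_t,\chi\rangle=0$. On $[0,\theta)$ the function $a$ is continuous, and (1) with $\phi(k)=z^k$ reads

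$$\partial_tG=-G-\big((1+a)z-a\big)\partial_zG. \tag{10}$$

In particular $G$ is $C^1$ there. Define

$$q_t=\exp\Big(-\int_0^t(1+a_s)\,ds\Big),\qquad p_t=1-\int_0^tq_s\,ds.$$

Since $p'=-q<0$ and $(p-q)'=aq\ge0$, the intervals $[p_s-q_s,p_s]$ are nested and decreasing, starting from $[0,1]$.

Fix $t<\theta$ and $z\in[0,1]$. For $s\le t$ define $z_s$ by

$$p_s-q_s+q_sz_s=p_t-q_t+q_tz.$$

By the nesting, $z_s\in[0,1]$. Differentiation gives $z_s'=(1+a_s)z_s-a_s$. By (10), $e^sG(s,z_s)$ is constant in $s$, so

$$G(t,z)=e^{-t}g(p_t-q_t+q_tz). \tag{11}$$

Differentiating (11) twice at $z=1$ gives $a=qg''(p)/g'(p)=-(\log g'(p))'$. Substituting this in the definition of $q$ gives

$$-p_t'=q_t=\frac{e^{-t}g'(p_t)}m.$$

Separating variables yields (2). Thus $p=x$, $q=y$ and $\rho=\mu$ on $[0,\theta)$. If $\theta$ were finite, continuity would give $\langle\rho_\theta,\chi\rangle=\langle\mu_\theta,\chi\rangle=my_\theta^2>0$, a contradiction. ∎

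This completes the proof of Theorem A.

## 4. The jamming constant and simple graphs

Let $I_t$ be the number of active vertices at time $t$.

**Corollary 6.** *Under the hypotheses of Theorem 1,*

$$\frac{I_\infty}n\approx\int_0^\infty e^{-t}g(x_t)\,dt=m\int_{x_\infty}^1\frac{g(u)}{g'(u)}\,du,\qquad\text{where }\ m\int_{x_\infty}^1\frac{du}{g'(u)}=1. \tag{12}$$

*If $N$ is even, then (12) and Theorem 1 also hold for the greedy process on a uniformly random simple graph with the given degrees.*

*Proof.* Counting vertices instead of half-edges in the proof of (6) gives

$$|V(r,X_s)|-|V(s,X_s)|\le I_s-I_r\le|V(r,X_r)|-|V(s,X_r)|.$$

By Lemma 5, $|V(s,u)|/n\approx e^{-s}g(u)$ uniformly. The summation in Section 2.4, with $g$ in place of $f$, and (8) give $I_t/n\approx\int_0^te^{-s}g(x_s)\,ds$. Lemma 3 transfers this to the original process. Also

$$0\le (I_\infty-I_t)/n\le\mu^n_t(\mathbb N)\approx e^{-t}g(x_t)\le e^{-t}.$$

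Taking $t$ large and substituting $u=x_t$ in the integral proves (12).

For even $N$, the process generates the configuration multigraph, independently of the clocks. Conditioned on being simple, this is a uniform simple graph with the given degrees. Bollobás and Riordan [2, Section 5] proved that the multigraph is simple with probability $e^{-o(n)}$ whenever the degree distribution and its mean converge as in Theorem 1. Our exponential bounds therefore survive the conditioning. ∎

The first expression in (12) is the constant $\int_0^\infty\mu_t(\mathbb N)\,dt$ of [1]. The second becomes the formula of [3, Theorem 1.1] on substituting $u=e^{-\sigma}$. For simple graphs, [3] assumes in addition that $\sum_vd_v^2=O(n)$, and asks in the remark after Theorem 1.2 whether this can be dropped. Corollary 6 shows that the formula for the jamming constant holds without it. The result from [2] is used only for this extension.
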